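\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ad}{\mathcal{E}nd_0}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
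\newcommand\sR{{\mathcal R}}
\newcommand\sY{{\mathcal Y}}
\newcommand\tE{{\widetilde{\mathcal E}}}

\title[Components of moduli of instantons on the flag threefold]
{Irreducible components of the moduli spaces of 't Hooft bundles and of instantons on the flag threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of $h_i$-'t Hooft bundles of charge $k\ge2$ on the flag threefold $F(0,1,2)$ has exactly as many irreducible components as there are partitions of $k$. These components are rational and have a point in common. They all lie in one component of the moduli space $MI(k)$ of stable instantons. We then show that $MI(k)$ itself is singular and reducible for every large $k$. Its dimension grows at least like $k^{3/2}$, while the expected dimension is $8k-3$, and its number of irreducible components tends to infinity.
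\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Twistor theory turns self-dual connections on a self-dual four-manifold into holomorphic vector bundles on a complex threefold. For the sphere $S^4$ this threefold is $\pp^3$, and the resulting bundles led to the notion of mathematical instanton (cf. \cite{AW}). Hitchin \cite{Hit} proved that just one other compact twistor space is K\"ahler, namely the flag threefold $F=F(0,1,2)$, which corresponds to the complex projective plane. Instantons on $F$ were described by Buchdahl \cite{Bu}. Their algebraic theory was developed by Malaspina, Marchesi and Pons-Llopis \cite{MMP}.

Write $\pi_1,\pi_2\colon F\to\pp^2$ for the projections, $h_i$ for the pullback of a line by $\pi_i$, and $h=h_1+h_2$. A \emph{stable instanton bundle of charge $k$} is a $\mu$-stable rank two bundle $\sE$ on $(F,h)$ with
\[
c_1(\sE)=0,\qquad c_2(\sE)=kh_1h_2,\qquad H^1(\sE(-h))=0 .
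\]
These bundles form an open subscheme $MI(k)$ of the Maruyama moduli space. By \cite{MMP} it has a generically smooth component of the expected dimension $8k-3$. To our knowledge, the irreducibility and smoothness of $MI(k)$ for arbitrary $k$ had not been decided.

Antonelli, Malaspina, Marchesi and Pons-Llopis \cite{AMMP} approached $MI(k)$ through the closed subsets
\[
MI^i(k)=\{\sE\in MI(k)\mid H^0(\sE(h_i))\neq0\},\qquad i=1,2,
\]
of \emph{$h_i$-'t Hooft bundles}, which we take with their reduced structure. Their main theorem describes the special locus $MI^1(k)\cap MI^2(k)$. It also states that, for $k\ge2$, the variety $MI^i(k)$ is smooth and has at least $k$ irreducible components of dimension $5k+2$ (cf. \cite[Theorems 8.3 and 8.4]{AMMP}). The analogous loci on $\pp^1\times\pp^1\times\pp^1$ have since been studied in \cite{AM}.

Our first result determines all the components of $MI^i(k)$ and their position in $MI(k)$ (see Theorem \ref{tHooft}). Let $p(k)$ be the number of partitions of $k$.

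\begin{theoremint}\label{tA}
For any $k\ge2$, the space $MI^i(k)$ has exactly $p(k)$ irreducible components. They are rational of dimension $5k+2$, and they all pass through a common point. The union $MI^1(k)\cup MI^2(k)$ is contained in a single generically smooth component of $MI(k)$ of dimension $8k-3$. For $k\ge3$ this union has exactly $2p(k)$ irreducible components.
\end{theoremint}

In particular $MI^i(k)$ is connected and singular. Thus Theorem \ref{tA} sharpens the count in \cite{AMMP}, but it also corrects the smoothness assertion made there. The reason is that a section of $\sE(h_i)$ can vanish on a connected curve with reducible support (see Remark \ref{rCorrection}).

In view of Theorem \ref{tA} one might expect $MI(k)$ to be irreducible. Our second result shows that it is not (see Theorem \ref{tExcess}).

\begin{theoremint}\label{tB}
The scheme $MI(k)$ is singular for every $k\ge173$. For every $k\ge10^7$ it is reducible: it has an irreducible component of dimension greater than $\max\{8k-3,\,k^{3/2}/401\}$, which meets a generically smooth component of dimension $8k-3$. Moreover, $MI(k)$ has at least $\frac16\log_3k-4$ irreducible components of pairwise different dimensions.
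\end{theoremint}

The numerical bounds in Theorem \ref{tB} are not claimed to be optimal. We do not find the first charge for which smoothness or irreducibility fails, and we do not revisit the structure of the special locus.

The proof of Theorem \ref{tA} starts, as in \cite{AMMP}, from the Serre correspondence. Theorem \ref{tB} uses $\cc^*$-equivariant bundles, in a setting borrowed from the theory of hyperbolic monopoles. Atiyah \cite{At} described circle-invariant instantons by data on a quadric surface. The conic bundle model of $F$ over that quadric is a case of LeBrun's construction \cite{LB}, and the corresponding singular monopoles were studied by Nash \cite{Na}, following Kronheimer. Complex powers of $\sO(1,-1)$ also come from that theory. Our observation is that, on a thickened diagonal of the quadric, the instantonic condition involves the $z$-th power of this line bundle, whereas the obstructions involve its $2z$-th power. For suitable half-integers $z$ we obtain instantons with a very large obstruction space.

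The paper is organized as follows. In Section \ref{sFlag} we fix the notation and recall the Serre correspondence. In Section \ref{sCurves} we study the curves associated to 't Hooft bundles, and in Section \ref{sHooft} we deduce Theorem \ref{tA}. In Section \ref{sQuadric} we construct auxiliary bundles on the quadric, which give rise to equivariant instantons in Section \ref{sEquivariant}. Section \ref{sLarge} contains the proof of Theorem \ref{tB}.

\section{The flag variety and the Serre correspondence}\label{sFlag}

In this section we translate the study of $MI^1(k)$ into a problem on curves. The case of $MI^2(k)$ is symmetric.

We work over $\cc$ and write $F=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\pp^2\times\pp^2$, where $x_i\in H^0(\sO_F(h_1))$ and $y_i\in H^0(\sO_F(h_2))$. We have $\omega_F=\sO_F(-2h)$. A sheaf is \emph{acyclic} if all its cohomology groups vanish. The line bundle $\sO_F(ah_1+bh_2)$ is acyclic when $(a+1)(b+1)(a+b+2)=0$, and it has sections exactly when $a,b\ge0$.

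A rank two bundle $\sE$ with $c_1=0$ is $\mu$-stable if and only if $H^0(\sE(ah_1+bh_2))=0$ whenever $a+b\le0$. Riemann--Roch gives
\begin{equation}\label{eRR}
\chi(\sE(-h_1))=-c_2(\sE)h_2,\qquad \chi(\sE(-h_2))=-c_2(\sE)h_1 .
\end{equation}
We denote by $\ad$ the sheaf of traceless endomorphisms, so that $\ad\sE\cong S^2\sE$. The tangent space to $MI(k)$ at $\sE$ is $H^1(\ad\sE)$, the obstructions lie in $H^2(\ad\sE)$, and
\begin{equation}\label{eExpected}
h^1(\ad\sE)-h^2(\ad\sE)=8k-3
\end{equation}
(cf. \cite{MMP}). We call $\sE$ \emph{unobstructed} if $H^2(\ad\sE)=0$.

Every surface in $|h_i|$ is a Hirzebruch surface $\mathbb F_1$. On it $h_i$ restricts to the fibre $f$, and the other generator restricts to $C_0+f$, where $C_0^2=-1$.

\begin{definition}
A locally complete intersection curve $Y\subset F$ is \emph{admissible} if $\omega_Y\cong\sO_Y(-2h_2)$ and $\sO_Y(-h_2)$ is acyclic. We denote by $\sH(k)$ the locus in the Hilbert scheme of admissible curves with $Yh_1=k$ and $Yh_2=k+1$.
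\end{definition}

An admissible curve has $H^1(\sO_Y)=0$ and $h^0(\sO_Y)=Yh_2$. Hence a generating section of $\omega_Y(2h_2)$ extends to nearby curves, and $\sH(k)$ is open. Since $Y$ is a locally complete intersection, every irreducible component of $\sH(k)$ has dimension at least
\begin{equation}\label{eLower}
\chi(\sN_{Y|F})=2Yh=4k+2
\end{equation}
(cf. \cite[Section I.2]{Ko}).

The spaces $\Ext^1(\sI_Y,\sO_F(-2h_1))\cong H^0(\omega_Y(2h_2))$ form a vector bundle of rank $k+1$ on $\sH(k)$. Let $\sP(k)$ be the open subset of its projectivization given by the generating sections. A point of $\sP(k)$ defines a locally free extension
\begin{equation}\label{eSerre}
0\to\sO_F(-h_1)\to\sE\to\sI_Y(h_1)\to0 .
\end{equation}

\begin{lemma}\label{lSerre}
For $k\ge2$ this construction gives a surjective morphism $\sP(k)_{red}\to MI^1(k)$. Its fibre over $\sE$ is in bijection with $\pp(H^0(\sE(h_1)))$.
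\end{lemma}

\begin{proof}
If $\sE$ is stable, a non-zero section of $\sE(h_1)$ vanishes in codimension two. It gives a sequence \eqref{eSerre} with $Yh_1=k$, $Yh_2=k+1$ and $\omega_Y\cong\sO_Y(-2h_2)$. For any such sequence $H^{i+1}(\sE(-h))\cong H^i(\sO_Y(-h_2))$, and the groups for $i=0,1$ are dual to each other. So the instantonic condition is equivalent to the admissibility of $Y$.

It remains to show that $\sE$ is stable for every $Y\in\sH(k)$. By \eqref{eSerre}, it is enough to check that $Y$ lies on no surface of $|h_1|$ or $|h_2|$. Otherwise its class on that surface would be $kC_0+(k+1)f$ or $(k+1)C_0+kf$, respectively. Adjunction would give $2\chi(\sO_Y)=2+k-k^2$ or $2+3k-k^2$. Both contradict $\chi(\sO_Y)=k+1$.
\end{proof}

\section{Curves associated to 't Hooft bundles}\label{sCurves}

In this section we find the irreducible components of $\sH(k)$. For $a\ge0$, let $\sR_a$ be the family of smooth rational curves $C$ with $Ch_1=a$ and $Ch_2=1$. These curves are admissible. They are the smooth members of $|C_0+af|$ on the surfaces of $|h_2|$, so $\sR_a$ is an open subset of a $\pp^{2a}$-bundle over $\pp^2$. In particular it is rational of dimension $2a+2$.

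\subsection{Connected admissible curves}

\begin{proposition}\label{pCount}
The connected admissible curves with $Yh_1=a$ and $Yh_2=n$ form a family of dimension at most $2a+n+1$. If $n=1$, they are the curves of $\sR_a$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a model for $Y$.} The algebra $A=H^0(\sO_Y)$ is local of length $n$. After a general change of coordinates, we may assume that $y_1,y_2$ have no common zero on $Y$ and that $x_0$ is not a zero divisor on $Y$. These are open conditions on $Y$.

Let $g=(y_1:y_2)\colon Y\to\pp^1$. The sheaf $R^1g_*\sO_Y$ has finite length. Since $\sO_Y(-h_2)$ is acyclic, we get $R^1g_*\sO_Y=0$ and $g_*\sO_Y=A\otimes\sO_{\pp^1}$. Thus $g$ factors through a map $\gamma\colon Y\to\pp^1_A$ with
\begin{equation}\label{eStein}
\gamma_*\sO_Y=\sO_{\pp^1_A}=:R,\qquad R^1\gamma_*\sO_Y=0 .
\end{equation}
This map is an isomorphism over a dense open subset of $\pp^1$.

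It follows that $H^0(\sO_Y(h_2))=Ay_1\oplus Ay_2$, so $y_0=-b_1y_1-b_2y_2$ with $b_i\in A$. The equation of $F$ becomes $(x_1-b_1x_0)y_1+(x_2-b_2x_0)y_2=0$. Hence there is $e\in H^0(\sO_Y(h_1-h_2))$ such that
\begin{equation}\label{eParam}
y_0=-b_1y_1-b_2y_2,\qquad x_1=b_1x_0+ey_2,\qquad x_2=b_2x_0-ey_1 .
\end{equation}
The sections $x_0,e$ have no common zero. They define a map from $Y$ to the $\pp^1$-bundle $\rho\colon\pp(R\oplus R(1))\to\pp^1_A$. This map is a closed embedding, because by \eqref{eParam} the inclusion $Y\subset F$ factors through it. Let $I$ be the ideal of its image.

By \eqref{eStein} we have $R^1\rho_*I=0$, that is, $I$ is relatively $1$-regular. So $I(1)$ is generated by $\sK:=\rho_*I(1)$, and there is an exact sequence
\[
0\to\sK\to R\oplus R(1)\xrightarrow{(x_0,e)}\sG\to0,\qquad \sG:=\gamma_*\sO_Y(h_1).
\]
The Koszul complex of $(x_0,e)$ now yields $R^1g_*\sO_Y(-h_1)=0$. Therefore $H^1(\sO_Y(jh_2-h_1))=0$ for $j\gg0$. As $\omega_Y\cong\sO_Y(-2h_2)$, Serre duality gives $H^0(\sG(-j-2))=0$. So $\sG$ is torsion free over $\pp^1$. If $\varphi=e/x_0$, regarded as a rational section of $R(-1)$, we obtain
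\[
\sK=\{(u,v)\in R\oplus R(1)\mid u+v\varphi=0\}.
\]
Consequently $(A,b_1,b_2,\varphi)$ determines the curve $Y\subset F$ together with the identification $A=H^0(\sO_Y)$. If $n=1$, then $\sG$ is a line bundle on $\pp^1$ and $Y$ is a section of $\rho$, so $Y\in\sR_a$.

Let $J\subset R$ be the ideal of those $v$ for which $v\varphi$ is regular. Then
\[
(R/J)(1)\cong\sG/Rx_0\cong\gamma_*\bigl(\sO_Y(h_1)/x_0\sO_Y\bigr),
\]
so $J$ has colength $a$.

\smallskip
\textbf{Step 2: the case $A\cong\cc[\epsilon]/(\epsilon^n)$.} The pair $(b_1,b_2)$ depends on $2n$ parameters. The ideal $J$ defines a subscheme of length $a$ of $\pp^1\times\mathbb A^1$ supported on $\pp^1\times\{0\}$. On a smooth surface, the subschemes of length $c$ supported at a given point depend on $c-1$ parameters \cite{Br}. So $J$ depends on at most $a$ parameters. Finally $\varphi\in\Hom(J,R(-1))$. This space has dimension $a$, because $R(-1)$ is acyclic and, $R$ being Gorenstein, $\mathcal Ext^1(R/J,R)$ has length $a$.

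Thus the curves $Y$ endowed with an isomorphism $H^0(\sO_Y)\cong\cc[\epsilon]/(\epsilon^n)$ depend on at most $2n+2a$ parameters. The isomorphism accounts for $n-1$ of them.

\smallskip
\textbf{Step 3: $A$ has embedding dimension at least two.} By Step 1, exactly one component $C$ of $Y_{red}$ dominates $\pp^1$, and it is a section of $g$. The other components are contracted by $g$, so they are fibres of $\pi_2$ and are pairwise disjoint. At a general point of $C$ the curve $Y$ has embedding dimension three. Hence $Y$ contains the first infinitesimal neighbourhood $C^{(1)}$.

Every subscheme $Y'\subset Y$ has $H^1(\sO_{Y'}(-h_2))=0$, and so $\chi(\sO_{Y'}(-h_2))\ge0$. Since
\[
\chi(\sO_{C^{(1)}}(-h_2))=-\deg\sN_{C|F}=-2Ch_1,
\]
we get $Ch_1=0$. If a fibre $T$ of $\pi_2$ meets $C$, then $C^{(1)}\cap T$ has length two and $\chi(\sO_{C^{(1)}\cup T}(-h_2))=-1$. So $T\not\subset Y$.

By connectedness $Y_{red}=C$. Then $a=0$, $J=R$ and $\varphi=0$. By \eqref{eParam}, $Y=\pi_1^{-1}(Z)$ for a connected subscheme $Z\subset\pp^2$ of length $n$. Such subschemes depend on $n+1$ parameters.
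\end{proof}

\subsection{A common degeneration}

We write a partition of $k$ as $\lambda=(a_0\ge\dots\ge a_k)$, completed by zeros. Notice that $a_k=0$. Let $\sH_\lambda\subset\sH(k)$ be the locus of disjoint unions of $k+1$ curves, one from each of $\sR_{a_0},\dots,\sR_{a_k}$.

We use coordinates $(y_1,y_2;x_0,e)$ on $\mathbb F_1$, where $y_i$, $x_0$ and $e$ have classes $f$, $C_0+f$ and $C_0$. Formulas \eqref{eParam} with $b_1=\epsilon$ and $b_2=0$ define a morphism $\beta\colon\mathbb F_1\times\mathbb A^1_\epsilon\to F$. It is an isomorphism over $\{y_1\ne0\}$.

Given $\lambda$, choose $\nu\colon\{1,\dots,k\}\to\{0,\dots,k\}$ with $|\nu^{-1}(j)|=a_j$. For $1\le i\le k$ and a parameter $t$, set
\[
\tau_i=y_2-iy_1,\quad P=\prod_{j=0}^k(\epsilon-jt),\quad P_i=\frac{P}{\epsilon-\nu(i)t},\quad e_i=e-x_0\sum_{j\neq i}\frac{P_j}{\tau_j}.
\]
On the open set where $\tau_j\ne0$ for all $j\ne i$, consider the equations
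\begin{equation}\label{eFamily}
(\epsilon-\nu(i)t)\,e_i=0,\qquad \tau_ie_i=P_ix_0 .
\end{equation}
They imply $P=0$. Where also $\tau_i\ne0$, they are equivalent to
\begin{equation}\label{eGraph}
P=0,\qquad e=x_0\sum_{j=1}^kP_j/\tau_j .
\end{equation}
So they glue to a subscheme $\sY\subset\mathbb F_1\times\mathbb A^1_\epsilon\times\mathbb A^1_t$, proper over $\mathbb A^1_t$. It is locally defined by two equations and its fibres $\sY_t$ are curves, so it is a flat family of locally complete intersections. For $t=0$ we have $P=\epsilon^{k+1}$ and $P_i=\epsilon^k$. Hence $\sY_0$ does not depend on $\lambda$.

\begin{proposition}\label{pLimit}
For $k\ge2$, the map $\beta$ embeds $\sY_0$ as a curve $Y_*\in\sH(k)$. This curve lies in the closure of $\sH_\lambda$ for every $\lambda$.
\end{proposition}

\begin{proof}
The curve $\sY_0$ has a single point with $y_1=0$. Near it we put $x_0=y_2=1$. Then $\sY_0$ is an open subset of $\Spec\cc[y_1,\epsilon]/(\epsilon^{k+1})$, and $x_1\equiv\epsilon \pmod{\epsilon^2}$. So $\beta$ embeds $\sY_0$, and hence also $\sY_t$ for $t$ near $0$.

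For $t\neq0$, the curve $\sY_t$ is the disjoint union of $k+1$ sections of the ruled surfaces $\{\epsilon=jt\}$. On the $j$-th section, $e/x_0$ has $a_j$ simple poles. Thus $\beta(\sY_t)\in\sH_\lambda$ for small $t\ne0$, and we only have to show that $Y_*$ is admissible.

The subscheme $\{\epsilon=0\}$ of $Y_*$ is the reduced nodal union of
\[
L=\{\epsilon=e=0\}\qquad\text{and}\qquad T_i=\{\epsilon=\tau_i=0\},\quad 1\le i\le k .
\]
Here $L$ is the fibre $\{x_1=x_2=0\}$ of $\pi_1$, and the $T_i$ are fibres of $\pi_2$. On this union $\sO(-h_2)$ is acyclic. For $j\ge1$, the sheaf $\epsilon^j\sO_{Y_*}/\epsilon^{j+1}\sO_{Y_*}$ is a quotient of $\sO_L$, since $\epsilon e_i=0$. Therefore $H^1(\sO_{Y_*}(-h_2))=0$. The Euler characteristic is zero by flatness, so $\sO_{Y_*}(-h_2)$ is acyclic.

Near $T_i$, the equations \eqref{eFamily} are two sections of line bundles of degree one on $T_i$. By adjunction, $\omega_{Y_*}(2h_2)$ has degree zero on $T_i$. Its total degree is zero by flatness, so it also has degree zero on $L$. As $H^1(\sO_{Y_*})=0$, the exponential sequence shows that it is trivial.
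\end{proof}

\begin{proposition}\label{pHilbert}
For $k\ge2$, the irreducible components of $\sH(k)$ are the closures of the $p(k)$ loci $\sH_\lambda$. They are rational of dimension $4k+2$.
\end{proposition}

\begin{proof}
By Proposition \ref{pCount}, the curves of $\sH(k)$ with $c$ connected components depend on at most $2k+(k+1)+c$ parameters. Also $c\le h^0(\sO_Y)=k+1$. By \eqref{eLower}, the general member of any irreducible component has $c=k+1$. Each of its connected components then has $n=1$, so the curve belongs to some $\sH_\lambda$.

The loci $\sH_\lambda$ are open and pairwise disjoint, and they are non-empty by Proposition \ref{pLimit}. If $a$ occurs $m_a$ times in $\lambda$, then $\sH_\lambda$ is birational to $\prod_a\mathrm{Sym}^{m_a}\sR_a$, which has dimension $4k+2$. Symmetric powers of rational varieties are rational \cite{Ma}.
\end{proof}

\begin{remark}\label{rCorrection}
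According to \cite[Lemma 5.5 and Theorem 5.6]{AMMP}, a connected admissible curve has irreducible support. The curve $Y_*$ is a counterexample.

A smaller one is $Y=2C_0+f$ on a surface $S\in|h_2|$. Indeed $K_S+Y=-2f$, and both $\sO_S(-f)$ and $\sO_S(-Y-f)=\omega_S(f)$ are acyclic. The proof of \cite[Lemma 5.5]{AMMP} assumes that a non-split extension \eqref{eSerre} is locally free. This fails when the extension class is a non-zero nilpotent of $H^0(\sO_Y)$.
\end{remark}

\section{Moduli spaces of 't Hooft bundles}\label{sHooft}

In this section we prove Theorem \ref{tA}. We first show that $MI(k)$ is smooth at the bundles associated to $Y_*$. For smooth curves the following statement is contained in \cite[Proposition 5.11]{AMMP}.

\begin{proposition}\label{pUnobstructed}
Let $\sE$ be a bundle as in \eqref{eSerre}, where $Y\in\sH(k)$ is either smooth or equal to $Y_*$. Then $\sE$ is unobstructed.
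\end{proposition}

\begin{proof}
From \eqref{eSerre} we get $H^2(\sE(-h_1))\cong H^1(\sO_Y)=0$ and an exact sequence
\[
0\to\sE(-h_1)\to S^2\sE\to\sI_Y^2(2h_1)\to0 .
\]
So it is enough to prove that $H^2(\sI_Y^2(2h_1))=0$.

Define a scheme $W$, with $\sI_Y^2\subset\sI_W\subset\sI_Y$, by requiring $(\sI_W/\sI_Y^2)(2h_1)$ to be the image of
\[
\mathcal T_F|_Y\to\sN_{Y|F}\cong(\sI_Y/\sI_Y^2)(2h_1).
\]
If locally $\sI_Y=(u,v)$, then $\sI_W$ is generated by $\sI_Y^2$ and the functions $u\,\partial v-v\,\partial u$, where $\partial$ is a vector field. The image above is a globally generated $\sO_Y$-module, so its $H^1$ vanishes. Hence $H^2(\sI_Y^2(2h_1))$ injects into $H^2(\sI_W(2h_1))\cong H^1(\sO_W(2h_1))$. We have $W=Y$ at the smooth points of $Y$, which settles the smooth case.

Let $Y=Y_*$. It is smooth outside $L$. At a general point of $L$ put $x_0=y_1=1$. By \eqref{eGraph} we have there $\sI_Y=(\zeta,\epsilon^{k+1})$, where $\zeta=e-\epsilon^k\sum_j1/\tau_j$. So
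\[
\sI_W=(\zeta^2,\zeta\epsilon^k,\epsilon^{k+1})\ni e^2=x_2^2 .
\]
Thus $x_2^2$ vanishes on the primary component $W_0$ of $W$ along $L$. It follows that $W_0\cap T_i$ has length at most two.

The scheme $W'=W_0\cup T_1\cup\dots\cup T_k\subset W$ agrees with $W$ outside a finite set. It fits into
\[
0\to\bigoplus_i\sO_{T_i}(-W_0\cap T_i)\to\sO_{W'}\to\sO_{W_0}\to0 .
\]
After twisting by $2h_1$, the summands on the left have non-negative degree. Moreover $H^1(\sO_{W_0}(2h_1))=0$, because $W_0$ is supported on a fibre of $\pi_1$ and $R^1\pi_{1*}\sO_F=0$. Hence $H^1(\sO_W(2h_1))=0$.
\end{proof}

\begin{theorem}\label{tHooft}
Let $k\ge2$, and let $MI^1_\lambda$ be the closure of the set of bundles associated to the curves of $\sH_\lambda$.
\begin{enumerate}
\item The $MI^1_\lambda$ are distinct and are the irreducible components of $MI^1(k)$. They are rational of dimension $5k+2$ and have a common point.
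\item The union $MI^1(k)\cup MI^2(k)$ lies in one generically smooth irreducible component of $MI(k)$, of dimension $8k-3$.
\item If $k\ge3$, this union has exactly $2p(k)$ irreducible components.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{pHilbert}, the space $\sP(k)$ has one irreducible component for each $\lambda$, rational of dimension $5k+2$. All of them contain the fibre over $Y_*$.

For $a\ge1$, the projection $\pi_1$ maps a curve of $\sR_a$ birationally onto a plane curve of degree $a$. It contracts the lines of $\sR_0$. So, for a general $Y\in\sH_\lambda$, the set $\pi_1(Y)$ contains a reduced curve of degree $k\ge2$ and a point outside it. Therefore $H^0(\sI_Y(2h_1))=0$ and $h^0(\sE(h_1))=1$.

By Lemma \ref{lSerre}, the surjection $\sP(k)\to MI^1(k)$ is bijective over the open set $\{h^0(\sE(h_1))=1\}$. We have just seen that the preimage of this set is dense. This proves (1).

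(2) A bundle associated to $Y_*$ is unobstructed, so it lies in a unique component $M$ of $MI(k)$. This component is generically smooth of dimension $8k-3$. Since the bundle lies in every $MI^1_\lambda$, we have $MI^1(k)\subset M$. By symmetry $MI^2(k)$ also lies in one component. It remains to find an unobstructed bundle in $MI^1(k)\cap MI^2(k)$.

From \eqref{eSerre} we get $H^0(\sE(h_2))\cong H^0(\sI_Y(h))$. So we need a smooth $Y\in\sH(k)$ on a hyperplane section, and we use the configuration of \cite[Section 7]{AMMP}. A smooth surface in $|h|$ is, via $\pi_2$, the blowup of $\pp^2$ at three non-collinear points $q_1,q_2,q_3$. We take for $Y$ the strict transforms of the line $\overline{q_1q_2}$ and of $k$ general lines through $q_1$.

(3) We must show that a general $Y\in\sH_\lambda$ lies on no surface $S\in|h|$. An irreducible $S$ is a del Pezzo surface with at most rational double points (cf. \cite[Section 2]{AMMP}). On its minimal resolution, a curve of $\sR_a$ has self-intersection $a-1$ and moves in a linear system of dimension $a$. So the curves $Y$ lying on an irreducible $S$ depend on at most $7+k$ parameters.

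The reducible $S$ depend on four parameters. On either component of such a surface, a curve of $\sR_a$ depends on at most $\max\{2a,1\}$ parameters. Since $\lambda$ has at most $k$ zeros, we get at most $3k+4$ parameters for $Y$. Both numbers are smaller than $4k+2$ when $k\ge3$.
\end{proof}

\section{Vector bundles on the quadric}\label{sQuadric}

In this section we prepare the data for the proof of Theorem \ref{tB}. Let $Q=\pp^1\times\pp^1$, with coordinates $(x_1:x_2)$ and $(y_1:y_2)$. Let $\Delta$ be the zero locus of $\delta=x_1y_1+x_2y_2$. In terms of $u=x_2/x_1$ and $v=-y_1/y_2$, it is the diagonal $u=v$.

\subsection{Line bundles on the multiple diagonal}

The curve $s\Delta$ is covered by the charts $\{u,v\ne\infty\}$ and $\{u,v\neq0\}$. On their intersection $v/u-1$ is nilpotent. So $(v/u)^\beta$ is defined by the binomial series for every $\beta\in\cc$.

For $\alpha,\beta\in\cc$ with $d=\alpha+\beta\in\zz$, let $\sO_s(\alpha,\beta)$ be the line bundle on $s\Delta$ with transition function $u^d(v/u)^\beta$. It depends algebraically on $\beta$. For integral $\alpha,\beta$ it is the restriction of $\sO_Q(\alpha,\beta)$. We set $\sO_s(\alpha,\beta)=0$ for $s\le0$.

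\begin{lemma}\label{lDiagonal}
For $s\ge1$ we have $\chi(\sO_s(\alpha,\beta))=s(d+2-s)$. Moreover:
\begin{enumerate}
\item $H^0(\sO_s(\alpha,\beta))=0$ if $d\le s-2$ and $\beta\notin\zz_{\ge0}$;
\item $H^1(\sO_s(\alpha,\beta))=0$ if $d\ge s-2$ and $s-2-\beta\notin\zz_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $\delta$ give a filtration with quotients $\sO_{\pp^1}(d-2i)$, $0\le i<s$. This yields the Euler characteristic.

A section is given by polynomials $\phi,\psi$ such that
\[
\phi(u,v)\equiv u^d(v/u)^\beta\psi(u^{-1},v^{-1})\pmod{(u-v)^s}.
\]
We may assume that $\phi$ and $\psi$ are homogeneous of degrees $i$ and $d-i$. The section is zero unless $0\le i\le d$. With $\xi=v/u$, the condition says that a linear combination of
\[
1,\ \xi,\ \dots,\ \xi^i,\quad \xi^\beta,\ \xi^{\beta-1},\ \dots,\ \xi^{\beta-d+i}
\]
vanishes to order $s$ at $\xi=1$. Under the hypotheses of (1), these are $d+2\le s$ powers with distinct exponents. Applying $(\xi\partial_\xi)^j$ for $0\le j<s$ gives a Vandermonde system, so all the coefficients vanish. Item (2) follows by duality, since $\omega_{s\Delta}=\sO_s(s-2,s-2)$.
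\end{proof}

\subsection{Balanced pairs}

Fix integers $l\ge1$ and $n\ge l+2$. For $z\in\cc$ put
\[
r=2l+1,\qquad M_z=\sO_r(l+1-z,z).
\]

\begin{definition}
A \emph{balanced pair of type $(l,n,z)$} is a rank two bundle $V_1$ on $Q$ together with a surjection $V_1\to M_z$, subject to the following conditions. First,
\begin{equation}\label{eVan}
H^2(\ad V_1(-r-1,-r-1))=0 .
\end{equation}
Second, $V_1$ and $V_2:=\ker(V_1\to M_z)\otimes\sO_Q(l\Delta)$ fit into exact sequences $0\to A_i\to V_i\to B_i\to0$, where
\[
A_1=\sO_Q(1,-n),\quad B_1=\sO_Q(0,n),\qquad A_2=\sO_Q(-n,0),\quad B_2=\sO_Q(n,-1).
\]
\end{definition}

\begin{proposition}\label{pPairs}
Let $n\ge(2l+1)(7l+2)$ and $z\notin\zz$. Then there is a balanced pair of type $(l,n,z)$. It belongs to a family of balanced pairs, over a smooth irreducible curve, in which $z$ is not constant.
\end{proposition}

\begin{proof}
\textbf{Step 1: a bundle on $r\Delta$.} By Lemma \ref{lDiagonal}, $M_z(l-1,l-1)$ has no $H^1$ on $(r-1)\Delta$. So $M_z(l,l)$ has a section whose restriction to $\Delta$ is non-zero. This section defines an injection $\sO_r(-l,-l)\to M_z$, whose cokernel $\mathcal C$ has finite length and is locally cyclic.

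Choose a surjection $\sO_r(l+1,l)\to\mathcal C$. Let $G$ be the fibre product of $M_z$ and $\sO_r(l+1,l)$ over $\mathcal C$. Then $G$ surjects onto $M_z$ and is an extension
\begin{equation}\label{eG}
0\to\sO_r(-l,-l)\to G\to\sO_r(l+1,l)\to0 .
\end{equation}

\smallskip
\textbf{Step 2: extension to $Q$.} Let $Z\subset Q\setminus\Delta$ consist of $n+l(2l+1)$ general points. By hypothesis $|Z|\ge(4l+2)(4l+1)$. Hence $H^0(\sI_Z(4l+1,4l))=0$, and $H^0(\sI_{Z'}(4l,4l-1))=0$ for every $Z'\subset Z$ of colength at most one.

Put $K=\sO_Q(-2l-1,-2l)$. The group $\Ext^2(\sI_Z,K(-r\Delta))$ is dual to $H^0(\sI_Z(4l,4l-1))=0$. So we have an exact sequence
\[
\Ext^1(\sI_Z,K(-r\Delta))\to\Ext^1(\sI_Z,K)\to H^1(K|_{r\Delta})\to0 .
\]
By the Cayley--Bacharach criterion \cite[Theorem 5.1.1]{HL}, a general class in the first group is non-zero in the local $\mathcal Ext^1$ at each point of $Z$. Therefore a general lift of the class of \eqref{eG} is a locally free extension
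\[
0\to\sO_Q(-l,-l)\to V_1\to\sI_Z(l+1,l)\to0 .
\]
It satisfies $V_1|_{r\Delta}\cong G$, $\det V_1=\sO_Q(1,0)$ and $c_2(V_1)=n$.

The bundle $\ad V_1(2l,2l)$ has a filtration with quotients $\sO_Q(-1,0)$, $\sI_Z(2l,2l)$ and $\sI_Z^2(4l+1,4l)$. So it has no sections, and \eqref{eVan} follows by duality.

\smallskip
\textbf{Step 3: removing the jumping fibres.} We deform $V_1$, keeping fixed its determinant and the isomorphism $V_1|_{r\Delta}\cong G$. These deformations are governed by $\ad V_1(-r\Delta)$, which has no $H^2$ by \eqref{eVan}. Let $T$ be the smooth irreducible base of such a family, versal at every point, all of whose members satisfy \eqref{eVan}. Each member comes with a surjection onto $M_z$, and hence with a bundle $V_2$ of determinant $\sO_Q(0,-1)$.

Let $\ell$ be a line of either ruling, and let $i\in\{1,2\}$. We have $\ad V_1(-r\Delta)\subset\ad V_i$. The Kodaira--Spencer map of the family $V_i|_\ell$ is induced by
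\[
H^1(\ad V_1(-r\Delta))\to H^1(\ad V_1(-r\Delta)|_\ell)\to H^1(\ad V_i|_\ell).
\]
The first arrow is surjective by \eqref{eVan}. The second one is surjective because the corresponding map of sheaves has a cokernel of finite length. So the family $V_i|_\ell$ is versal.

In a versal family on $\pp^1$, the splitting type $(a,b)$ with $a>b$ occurs in codimension $a-b-1$. If the degree is odd, the locus $a-b>1$ thus has codimension at least two. Each ruling has dimension one. So, for a general point of $T$, the bundle $V_1$ has type $(1,0)$ on every line $\pp^1\times\{y\}$, and $V_2$ has type $(0,-1)$ on every line $\{x\}\times\pp^1$.

Taking direct images along the rulings, we obtain the required sequences, with some integers $n_1,n_2$ in place of $n$. Here $n_1=c_2(V_1)=n$, and
\[
1-n_2=\chi(V_2)=\chi(V_1(l,l))-\chi(M_z(l,l))=(l+1)(2l+3)-n-(2l+1)(l+2).
\]
Hence $n_2=n$.

\smallskip
\textbf{Step 4: varying $z$.} The bundle $G$ is an extension of $M_z$ by $M_z^{-1}(1,0)$. On a curve $H^1$ commutes with base change, so this extension can be deformed together with $z$. Since $H^2(\ad V_1(-r\Delta))=0$, restriction from $Q$ to $r\Delta$ is smooth at $V_1$, as a morphism of stacks of bundles with fixed determinant. Thus the deformation lifts to $V_1$ over an \'etale neighbourhood of $z$. Condition \eqref{eVan} and the conditions on splitting types in Step 3 are open.
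\end{proof}

\section{Equivariant instantons}\label{sEquivariant}

In this section we attach to a balanced pair a bundle on $F$ and compute its cohomology.

\subsection{The construction}

Let $\sigma\colon X\to F$ be the blowup of the disjoint lines $\{x_1=x_2=0\}$ and $\{y_1=y_2=0\}$, with exceptional divisors $D_1$ and $D_2$. The projection $q\colon X\to Q$ is a conic bundle with sections $D_1,D_2$, and
\[
q^*\sO_Q(1,0)=\sO_X(h_1-D_1),\qquad q^*\sO_Q(0,1)=\sO_X(h_2-D_2).
\]
Since $x_0y_0=-\delta$, we have $q^*\Delta=S_1+S_2$, where $S_1$ and $S_2$ are the strict transforms of $\{y_0=0\}$ and $\{x_0=0\}$. The divisor $D_i$ meets $S_i$ and misses the other component.

We regard $x_0$ as a rational section of $q^*\sO_Q(1,0)$. Its divisor is $S_2+D_2-D_1$. The group $\cc^*$ acts on $F$, and on $X$ over $Q$, with weight $1$ on $x_0$ and weight $-1$ on $y_0$. The invariant open sets
\[
U_0=X\setminus(D_1\cup D_2),\qquad U_1=X\setminus(S_2\cup D_2),\qquad U_2=X\setminus(S_1\cup D_1)
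\]
cover $X$, and $U_1\cap U_2\subset U_0$. They are affine over $Q$. Indeed, locally on $Q$ their rings are $\sO[x_0,y_0]/(x_0y_0+\delta)$, $\sO[x_0^{-1}]$ and $\sO[y_0^{-1}]$.

Given a balanced pair of type $(l,n,z)$, consider the elementary transformation
\[
\mathcal V=\ker\bigl(q^*V_1\to q^*M_z|_{rS_2}\bigr)\otimes\sO_X(lS_2).
\]
It is a vector bundle equal to $q^*V_i$ on $U_i$, for $i=1,2$. Viewing $B_i$ as a quotient of $\mathcal V|_{D_i}=V_i$, we set
\[
\tE=\ker(\mathcal V\to B_1\oplus B_2)\otimes\sO_X(D_1).
\]
We have $\det\mathcal V=\sO_X(D_2-D_1)$, so the bundle $\tE$ has trivial determinant.

The conormal bundles of $D_1$ and $D_2$ are $\sO_Q(1,0)$ and $\sO_Q(0,1)$. Hence $\tE|_{D_1}$ is an extension of $\sO_Q(0,-n)$ by $\sO_Q(0,n)$, and $\tE|_{D_2}$ is an extension of $\sO_Q(-n,0)$ by $\sO_Q(n,0)$. So $\tE$ is trivial on the fibres of $\sigma$. A bundle with this property descends along the blowup of a smooth centre \cite{Is}. Thus $\tE=\sigma^*\sE$, where $\sE=\sigma_*\tE$ is an equivariant vector bundle on $F$. The construction works in families over a smooth base.

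\subsection{Cohomology by weights}

For an equivariant bundle $\sF$ on $X$, let $C_j(\sF)$ be the weight $j$ part of $Rq_*\sF$. Two-term complexes are placed in degrees $0$ and $1$.

\begin{proposition}\label{pWeights}
The complexes $C_j(\tE)$ and $C_j(\ad\tE)$ are as follows:
\[
\begin{array}{lll}
C_j(\tE)=[\,*\to\sO_s(s-z,z)\,], & s=l+1-j, & j\ge1;\\[2pt]
C_j(\tE)=[\,*\to\sO_s(z,s-z)\,], & s=l+j, & j\le0;\\[2pt]
C_j(\ad\tE)=[\,*\to\sO_s(s-2z,2z)\,], & s=r-j, & j\ge1;\\[2pt]
C_j(\ad\tE)=[\,*\to\sO_s(2z,s-2z)\,], & s=r+j, & j\le-1.
\end{array}
\]
In the four rows, the term $*$ vanishes except for $j=1,0,1,-1$, respectively. For these values it is $\sO_Q(0,-n)$, $\sO_Q(-n,0)$, $\sO_Q(0,-2n)$ and $\sO_Q(-2n,0)$. Moreover, the weight zero part of $H^2(\ad\sE)$ vanishes.
\end{proposition}

\begin{proof}
Let $(\sF,W_i)$ be either $(\tE,V_i)$ or $(\ad\tE,\ad V_i)$. We identify $W_1$ and $W_2$ outside $\Delta$. A rational section of $\sF$ of weight $j$ has the form $x_0^j\theta$, where $\theta$ is a rational section of $W_1\otimes\sO_Q(-j,0)$. For the moment we omit the factor $\sO_Q(-j,0)$. Since $\sF$ is locally free, regularity can be tested along divisors.

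The section $x_0^j\theta$ is regular on $U_0\cap U_1$ when $\theta\in W_1$, and on $U_0\cap U_2$ when $\theta\in W_2(j\Delta)$. It is regular on $U_0$ when both conditions hold. Regularity along $D_1$ and $D_2$ defines saturated subsheaves $\Phi_1\subset W_1$ and $\Phi_2\subset W_2(j\Delta)$. In the \v Cech complex the terms for $U_1\cap U_2=U_0\cap U_1\cap U_2$ cancel. We obtain
\begin{equation}\label{eCech}
\begin{split}
C_j(\sF)\otimes\sO_Q(j,0)&\simeq\bigl[\Phi_1\oplus(W_1\cap W_2(j\Delta))\oplus\Phi_2\to W_1\oplus W_2(j\Delta)\bigr]\\
&\simeq\bigl[\Phi_1\oplus\Phi_2\to W_1+W_2(j\Delta)\bigr].
\end{split}
\end{equation}

Let $(a_i,b_i)$ be a local basis of $V_i$ with $a_i\in A_i$. At a general point of $D_1$ a local equation is $x_0^{-1}$, and $\tE$ has basis $(x_0a_1,b_1)$. At a general point of $D_2$ a local equation is $x_0$, and $\tE$ has basis $(a_2,x_0b_2)$. Put $\mathfrak n_i=\sHom(B_i,A_i)$, and let $\mathfrak b_i\subset\ad V_i$ be the subbundle preserving $A_i$. We find
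\[
\begin{array}{c|ccccc}
 & j\le-2&j=-1&j=0&j=1&j\ge2\\ \hline
\Phi_1\text{ for }\tE&\text{all}&\text{all}&\text{all}&A_1&0\\
\Phi_2\text{ for }\tE&0&0&A_2&\text{all}&\text{all}\\
\Phi_1\text{ for }\ad\tE&\text{all}&\text{all}&\mathfrak b_1&\mathfrak n_1&0\\
\Phi_2\text{ for }\ad\tE&0&\mathfrak n_2(-\Delta)&\mathfrak b_2&\text{all}&\text{all}
\end{array}
\]
Whenever one of the $\Phi_i$ is the whole sheaf, we cancel it from \eqref{eCech}. The other one gives the term $*$.

To compute the term in degree one, let $N=\ker(V_1|_{r\Delta}\to M_z)=\sO_r(z-l,-z)$. Near a point of $\Delta$, choose a basis $(v_1,v_2)$ of $V_1$ such that $v_1$ generates $N$. Then
\begin{equation}\label{eLattice}
V_2(j\Delta)=\langle\delta^{-l-j}v_1,\ \delta^{l+1-j}v_2\rangle .
\end{equation}
In terms of the matrix units for this basis,
\[
\ad V_2(j\Delta)=\langle\delta^{-r-j}E_{12},\ \delta^{-j}(E_{11}-E_{22}),\ \delta^{r-j}E_{21}\rangle .
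\]
For $j\ge1$, the quotient of $W_1+W_2(j\Delta)$ by $W_2(j\Delta)$ is therefore the restriction to $s\Delta$ of $M_z$, respectively of $M_z\otimes N^{-1}$. In the other two rows, the quotient by $W_1$ is the restriction to $s\Delta$ of $N(s\Delta)$, respectively of $N\otimes M_z^{-1}(s\Delta)$. In each case $s$ is as in the statement. Twisting by $\sO_Q(-j,0)$ gives the four formulas.

Finally, take $\sF=\ad\tE$ and $j=0$. The first line of \eqref{eCech} reduces to
\[
W_1\cap W_2\to W_1/\mathfrak b_1\oplus W_2/\mathfrak b_2=\sO_Q(-1,2n)\oplus\sO_Q(2n,-1).
\]
The target is acyclic. The source contains $\ad V_1(-r\Delta)$, with quotient supported on $\Delta$. So it has no $H^2$, by \eqref{eVan}.
\end{proof}

\begin{proposition}\label{pInstanton}
If $z\notin\zz$, then $\sE$ is a stable instanton bundle of charge $n+l(l+1)$. If $2z\notin\zz$, then $\sE$ is unobstructed.
\end{proposition}

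\begin{proof}
For $a,b\in\{0,1\}$ we have $R\sigma_*\sO_X(aD_1+bD_2)=\sO_F$. Hence
\[
H^i(\sE(-ah_1-bh_2))=\bigoplus_j\mathbb H^i\bigl(C_j(\tE)\otimes\sO_Q(-a,-b)\bigr).
\]
For $a=b=1$, all the terms of these complexes are acyclic. This is clear for $\sO_Q(-1,-n-1)$ and $\sO_Q(-n-1,-1)$. For the others it is Lemma \ref{lDiagonal} with $d=s-2$. So $H^1(\sE(-h))=0$.

For $a+b=1$ we get $\chi(\sE(-h_i))=-n-2\sum_{s=1}^ls$. By \eqref{eRR}, this means that $c_2(\sE)=(n+l(l+1))h_1h_2$.

For stability it is enough to show that $H^0(\sE(ah_1-ah_2))=0$ for all $a\in\zz$. Suppose that $x_0^j\theta$ is a non-zero section of $\tE(aD_1-aD_2)\otimes q^*\sO_Q(a,-a)$. Then $\theta$ is a section of $(V_1\cap V_2(j\Delta))(a-j,-a)$. The conditions along $D_1$ and $D_2$ are those of the table above, with $j-a$ in place of $j$. This leaves two cases.
\begin{itemize}
\item $j=a+1$, and $\theta$ is a section of $A_1(-1,-a)=\sO_Q(0,-n-a)$. Then $j\le1-n\le-l-1$. By \eqref{eLattice}, $V_2(j\Delta)\subset V_1(-\Delta)$.
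\item $j=a$, and $\theta$ is a section of $A_2(a\Delta)(0,-a)=\sO_Q(a-n,0)$. Then $j\ge n\ge l+2$. By \eqref{eLattice}, $V_1\subset V_2((j-1)\Delta)$.
\end{itemize}
In both cases $\theta$ vanishes along $\Delta$ as a section of the indicated line bundle. This is impossible, because that line bundle is pulled back from a factor of $Q$.

The terms $*$ have no $H^2$. So, for $j\neq0$, the weight $j$ part of $H^2(\ad\sE)$ is a quotient of $H^1$ of the degree one term of $C_j(\ad\tE)$. If $2z\notin\zz$, these groups vanish by Lemma \ref{lDiagonal} with $d=s$.
\end{proof}

\section{Moduli spaces of instantons of large charge}\label{sLarge}

In this section we take $z$ to be a half-integer and prove Theorem \ref{tB}.

\begin{theorem}\label{tExcess}
Let $m\ge1$ and $k\ge k_m:=135m^2+36m+2$. Then $MI(k)$ has a singular point $\sE$ which lies on a generically smooth component of dimension $8k-3$ and satisfies
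\[
2(m+1)^2(2m+1)\le\dim_{\sE}MI(k)\le8k+32m^3 .
\]
\end{theorem}

\begin{proof}
Put $l=3m$, $r=6m+1$, $w=2m+1$, $z=w/2$ and $n=k-l(l+1)$. The hypothesis on $k$ is equivalent to $n\ge(2l+1)(7l+2)$. Propositions \ref{pPairs} and \ref{pInstanton} give a bundle $\sE\in MI(k)$ which deforms to unobstructed instantons. So $\sE$ lies on a generically smooth component of dimension $8k-3$.

Write $H^i_j$ for the weight $j$ part of $H^i(\ad\sE)$, and let $s=r-|j|$. By Proposition \ref{pWeights},
\[
H^i_j\cong H^{i-1}(\sO_s(s-w,w))\qquad\text{for }|j|\ge2,
\]
where for negative $j$ we exchange the factors of $Q$. For $|j|=1$, the space $H^2_j$ is a quotient of $H^1(\sO_s(s-w,w))$. Also $H^2_0=0$.

By Lemma \ref{lDiagonal}, $H^1(\sO_s(s-w,w))=0$ for $s\le w+1$. The exact sequence
\[
0\to\sO_Q(-w,w-s)\to\sO_Q(s-w,w)\to\sO_s(s-w,w)\to0
\]
yields
\begin{align*}
h^0(\sO_s(s-w,w))&\ge(w+1)(s-w+1)&&\text{for }s\ge w,\\
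h^1(\sO_s(s-w,w))&=(w-1)(s-w-1)&&\text{for }s\ge w+2 .
\end{align*}
Hence $H^2(\ad\sE)$ is non-zero, and its largest weight is $r-w-2=4m-2$. By \eqref{eExpected}, the tangent space at $\sE$ is larger than at the nearby unobstructed points. So $MI(k)$ is singular at $\sE$. Moreover
\[
h^2(\ad\sE)\le2\cdot2m\sum_{i=1}^{4m-2}i<32m^3,
\]
which gives the upper bound.

For the lower bound, let $T=\bigoplus_{j\ge2m}H^1_j$. Then
\[
\dim T\ge\sum_{s=2m+1}^{4m+1}(2m+2)(s-2m)=2(m+1)^2(2m+1).
\]
We claim that the tautological first order deformation over $T$ extends to all orders. Let $i\ge2$, and suppose that we have a $\cc^*$-invariant extension to order $i-1$. The obstruction to the next step is an equivariant linear map $S^iT\to H^2(\ad\sE)$. It vanishes, since all the weights of $S^iT$ are at least $4m$. The extensions to order $i$ then form an affine space with an affine action of $\cc^*$. A fixed point of this action allows the induction to continue.

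We obtain a map from the formal completion of $T$ at the origin to $MI(k)$. It is injective on tangent spaces, hence a closed immersion into the completion of $MI(k)$ at $\sE$. Therefore $\dim_\sE MI(k)\ge\dim T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
The first assertion follows from $k_1=173$.

Let $k\ge10^7$, and let $m$ be the largest integer with $k_m\le k$. Since $k_{270}=9851222$, we have $m\ge270$. Then
\[
k<k_{m+1}=135m^2+306m+173<137m^2 .
\]
The bundle $\sE$ of Theorem \ref{tExcess} lies on a component of dimension greater than
\[
4m^3+10m^2\ge1080m^2+2700m>8k_{m+1}>8k-3 .
\]
This dimension also exceeds $4m^3>4(k/137)^{3/2}>k^{3/2}/401$. Since $\sE$ lies on a generically smooth component of dimension $8k-3$ as well, the second assertion follows.

Finally, let $m$ run over the powers of $3$ with $2k^{1/3}\le m\le(k/173)^{1/2}$. There are at least $\frac16\log_3k-4$ of them. For each one $k_m\le173m^2\le k$ and $8k\le m^3$. So Theorem \ref{tExcess} gives a component whose dimension lies in $(4m^3,33m^3]$. These intervals are pairwise disjoint.
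\end{proof}

\end{document}
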